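\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\git}{/\!/}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The Kiem--Moon blow-up construction via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiem and Moon that $\Mb_{0,n}$ is an iterated blow-up of the symmetric GIT quotient $(\PP^1)^n\git SL(2)$, with Hassett's symmetrically weighted spaces as the intermediate stages. Each center is cut out locally by cross-ratios, and the quotients of these equations are the moduli of the components being collapsed. This one observation handles the transversal centers as well as the singular points that occur for even $n$.
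\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Blow-up descriptions of moduli spaces of pointed curves are a basic tool in the study of their divisors, cohomology and derived categories; see for example \cite{BFK, Hassett, Kapranov, Kiem, KM}. In genus $0$, Kiem and Moon \cite{KM} found a description which respects the permutations of the marked points. It starts from the quotient
\[
Q=(\PP^1)^n\git SL(2)
\]
for the linearization $\cO(1,\dots,1)$, and it passes through Hassett's spaces $\Mb_{0,n\cdot\epsilon}$ with weights $n\cdot\epsilon=(\epsilon,\dots,\epsilon)$, defined in \S\ref{sec2.1}. Our aim is to prove their theorem by a direct local computation.

\begin{theorem}[{\cite[Theorem 1.1]{KM}}]\label{thm-main}
Let $n\ge5$, $m=\lfloor \frac n2\rfloor$ and $\frac1{m+1-k}<\epsilon_k\le\frac1{m-k}$. The identity map of $M_{0,n}$ extends to morphisms
\begin{equation}\label{eq-main}
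\Mb_{0,n}=\Mb_{0,n\cdot\epsilon_{m-2}}\xrightarrow{\varphi_{m-2}}\Mb_{0,n\cdot\epsilon_{m-3}}\longrightarrow\cdots\xrightarrow{\ \varphi_2\ }\Mb_{0,n\cdot\epsilon_1}\xrightarrow{\ \varphi_1\ }Q
\end{equation}
with the following properties.
\begin{enumerate}
\item Unless $n$ is even and $k=1$, $\varphi_k$ is the blow-up of a smooth variety along a transversal union of $\binom n{m-k+1}$ smooth subvarieties, each of codimension $m-k$.
\item If $n$ is even, the singular locus of $Q$ consists of $\frac12\binom nm$ points, and $\varphi_1$ is the blow-up of these points. Moreover $\varphi_1$ is Kirwan's partial desingularization of $Q$.
\end{enumerate}
All the centers carry the reduced scheme structure.
\end{theorem}

For $n=5$ there are no arrows, and \eqref{eq-main} says that $\Mb_{0,5}=Q$.

The proof in \cite{KM} takes the $SL(2)$-quotient of a tower of moduli spaces of parameterized curves due to Musta\c t\u a and Musta\c t\u a \cite{MM}. It identifies the quotients with Hassett's spaces by comparing Picard numbers, extending an argument of Hu and Keel \cite{HK}. Earlier, Hassett had stated that certain reduction morphisms are smooth blow-ups \cite[Remark 4.6]{Hassett}, and had related his spaces to GIT quotients \cite[\S8]{Hassett}. Ghosh and Klingner \cite{GK} recently proved the first statement by means of a general characterization of smooth blow-ups. We compare these approaches with ours in Remark \ref{rem-compare}.

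\bigskip

The idea is as follows. Suppose that the marked points $p_j$, $j\in S$, come together. Put one of them, $p_i$, at $0$, and put two suitable marked points outside $S$ at $1$ and $\infty$. The positions $f_j$ of the other points of $S$ are then cross-ratios, and they are local equations for the collision. When the weights are raised so that the collision is forbidden, the points of $S$ move to a new component. Their configuration on that component is the point with homogeneous coordinates $f_j$, which is exactly what the blow-up of the ideal $(f_j)$ records. So the natural rational map from the new moduli space to the blow-up is regular and injective, and Zariski's main theorem shows that it is an isomorphism.

For odd $n$ nothing more is needed, because $Q$ is itself one of Hassett's spaces. For even $n$, a neighborhood of a singular point of $Q$ is an open set in a cone of matrices of rank at most one, and the matrix entries are again cross-ratios. A curve over the vertex has two components. The columns of the matrix record one of them and the rows record the other, so the same argument applies.

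Several of the ingredients are known. Cross-ratios were used as coordinates on $\Mb_{0,n}$ by Gerritzen, Herrlich and van der Put \cite{GHP}, and Blume and Hille \cite{BH} gave a related description of Hassett's spaces. The proof of Lemma \ref{lem-cross} is an easy instance of Knudsen's contraction technique \cite{Knudsen}. The matrix chart on $Q$, which we rederive, is due to Howard, Millson, Snowden and Vakil \cite[\S3.2]{HMSV}. Recognizing a Hassett space through a bijection on points is also a familiar device; see \cite[Lemma 4.3]{CT}. What we add is that a single statement about cross-ratios, Corollary \ref{cor-shape}, identifies every arrow in \eqref{eq-main}.

\bigskip

The paper is arranged as follows. In \S\ref{sec2} we state the results that we quote and describe the blow-up along a transversal center. In \S\ref{sec3} we extend cross-ratios to nodal curves. Theorem \ref{thm-main} is proved in \S\ref{sec4}. We work over $\CC$, varieties are irreducible, and points are closed points.

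\section{Preliminaries}\label{sec2}

\subsection{Weighted pointed rational curves}\label{sec2.1}

Let $\cA=(a_1,\dots,a_n)$ be rational weights with $0<a_i\le1$ and $\sum a_i>2$. Let $C$ be a connected projective nodal curve of arithmetic genus $0$, with smooth points $p_1,\dots,p_n$. It is \emph{$\cA$-stable} if coinciding marked points have total weight at most $1$ and $\omega_C(\sum a_ip_i)$ is ample. Such a pointed curve has no nontrivial automorphisms, so Hassett's existence theorems take the following form.

\begin{theorem}[{\cite[Theorems 2.1 and 4.1]{Hassett}}]\label{thm-Hassett}
The $\cA$-stable curves have a fine moduli space $\Mb_{0,\cA}$. It is a smooth projective variety containing $M_{0,n}$ as a dense open subset. If $\cB=(b_1,\dots,b_n)$ is another system of weights with $b_i\le a_i$ for all $i$, there is a reduction morphism $\Mb_{0,\cA}\to\Mb_{0,\cB}$. On points, it successively collapses the components on which $\omega_C(\sum b_ip_i)$ is not ample.
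\end{theorem}

Nodes and marked points are called \emph{special}. The degree of $\omega_C(\sum a_ip_i)$ on a component is $-2$ plus a contribution of at most $1$ from each special point. Hence \emph{every component of a stable curve has at least three distinct special points}.

A \emph{tail} is an irreducible component containing exactly one node. Every singular curve has at least two tails, since its dual graph is a tree. Let $r$ be an integer with $1\le r<\frac n2$, and suppose $\frac1{r+1}<\epsilon\le\frac1r$ and $n\epsilon>2$. If we count marked points with multiplicity, $n\cdot\epsilon$-stability means that
\begin{enumerate}
\item[(S1)] at most $r$ marked points coincide;
\item[(S2)] every tail carries more than $r$ marked points;
\item[(S3)] every component with exactly two nodes carries a marked point.
\end{enumerate}
The moduli space therefore depends only on $r$, and we denote it by $H_r$. Thus
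\[
H_1=\Mb_{0,n},\qquad H_{m-k}=\Mb_{0,n\cdot\epsilon_k}\quad(1\le k\le m-2).
\]

\subsection{The quotient and its partial desingularization}\label{sec2.2}

Put $G=SL(2)$, $X=(\PP^1)^n$ and $L=\cO(1,\dots,1)$. We use the following standard facts \cite[Chapters 1 and 3]{MFK}. A configuration is semistable if and only if at most $\frac n2$ of its points coincide, and stable if and only if fewer than $\frac n2$ do. Let $\pi:X^{ss}\to Q$ be the quotient map. The open set $Q^s=\pi(X^s)$ has preimage $X^s$ and is the geometric quotient $X^s/G$. If $W$ is the nonvanishing locus of an invariant section of a positive power of $L$, then $\pi(W)=\Spec\CC[W]^G$ is open in $Q$ and has preimage $W$.

Kirwan's construction runs as follows (\cite[\S6 and 7.17]{Kirwan}; see also \cite{Reichstein}). Suppose some semistable point has an infinite stabilizer. Take a connected reductive subgroup $R\subset G$ of largest dimension among those fixing a semistable point, and blow up $X^{ss}$ along $Y=G\cdot(X^{ss})^R$. The semistable locus of the blow-up is the complement of the proper transform of $\pi^{-1}(\pi(Y))$. Repeat until all semistable points have finite stabilizers. The quotient of the last semistable locus is the \emph{partial desingularization} of $Q$. We need this only for the last sentence of Theorem \ref{thm-main}(2).

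\subsection{Blow-ups with transversal center}\label{sec2.3}

Finitely many closed subvarieties of a smooth variety $M$ are \emph{transversal} if, at each point $y\in M$, the ideals of those passing through $y$ are generated by disjoint subsets of one system of local parameters. The subvarieties and all their intersections are then smooth, and the normal bundle of an intersection is the direct sum of the restricted normal bundles. This is the condition used in \cite{KM}.

\begin{lemma}\label{lem-blowup}
Let $\widetilde M$ be the blow-up of $M$ along the reduced union of transversal subvarieties. Let $Z_1,\dots,Z_t$ be those passing through $y$, and let $f^\nu$ be the tuple of $c_\nu$ local parameters defining $Z_\nu$. Over a small neighborhood $U$ of $y$, the variety $\widetilde M$ is
\[
\Big\{(y',\ell_1,\dots,\ell_t)\in U\times\prod_\nu\PP^{c_\nu-1}\ :\ f^\nu(y')\in\ell_\nu\text{ for all }\nu\Big\}.
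\]
In particular $\widetilde M$ is smooth.
\end{lemma}

\begin{proof}
The map $(f^1,\dots,f^t):U\to\prod\CC^{c_\nu}$ is smooth for small $U$. Smooth base change preserves blow-ups, reducedness and smoothness, so we may assume $U=\prod\CC^{c_\nu}$. The ideals of the $Z_\nu$ are generated by disjoint sets of variables, so their intersection is their product. The product is generated by the Segre coordinates of the rational map $([f^1],\dots,[f^t])$. Its blow-up is therefore the closure of the graph of this map, which is $\prod\bl_0\CC^{c_\nu}$.
\end{proof}

This local product also shows that the subvarieties may be blown up one at a time, in any order.

To recognize a blow-up we use \emph{Zariski's main theorem} \cite[III.9]{Mumford}: an injective birational morphism from a variety to a normal variety is an open immersion. It is thus an isomorphism if it is surjective, and in particular if its source is projective.

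\section{Cross-ratios on moduli of weighted pointed curves}\label{sec3}

Fix indices $i\ne a$. Given distinct points $p_1,\dots,p_n\in\PP^1$, let $z$ be a coordinate with its zero at $p_i$ and its pole at $p_a$. For $j,l\notin\{i,a\}$, the cross-ratio
\[
\chi_{ia}(j,l)=z(p_j)/z(p_l)
\]
is a nowhere vanishing regular function on $M_{0,n}$. We regard it as a rational function on every $H_r$ and on $Q$. Clearly
\begin{equation}\label{eq-cocycle}
\chi_{ia}(j,b)=\chi_{ia}(j,l)\,\chi_{ia}(l,b),\qquad \chi_{ia}(j,b)=\chi_{ai}(b,j).
\end{equation}

For $(C,p_1,\dots,p_n)\in H_r$, let $C_i$ be the component containing $p_i$. Let $\rho_i:C\to C_i$ be the retraction, which contracts each tree attached to $C_i$ to its point of attachment. Each of these trees contains a tail, and hence a marked point. So the points $\rho_i(p_j)$ are precisely the special points of $C_i$, and at least three of them are distinct. Since $p_i$ is not a node,
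\begin{equation}\label{eq-collide}
\rho_i(p_j)=p_i\iff p_j=p_i .
\end{equation}

\begin{lemma}\label{lem-cross}
The locus $\Omega_{ial}\subset H_r$ where $p_i$, $\rho_i(p_a)$, $\rho_i(p_l)$ are distinct is open. For $j\ne i,a$, the function $\chi_{ia}(j,l)$ extends to a morphism $\Omega_{ial}\to\PP^1$. Its value is $z(\rho_i(p_j))$, where $z$ is the coordinate on $C_i$ taking these three points to $0,\infty,1$.
\end{lemma}

\begin{proof}
Let $g:\cC\to H_r$ be the universal curve, with sections $\sigma_1,\dots,\sigma_n$. The image of $\sigma_i$ lies in the smooth locus of $g$, so it is a relative Cartier divisor. On a fiber $C$, the line bundle $\cO_C(p_i)=\rho_i^*\cO_{C_i}(1)$ is globally generated, with $h^0=2$ and $h^1=0$. By cohomology and base change, $E=g_*\cO(\sigma_i)$ is a vector bundle of rank two and $g^*E\to\cO(\sigma_i)$ is surjective. The resulting morphism $\rho:\cC\to\PP(E)$ restricts to $\rho_i$ on every fiber.

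Now $\Omega_{ial}$ is the open set over which the sections $\rho\sigma_i$, $\rho\sigma_a$, $\rho\sigma_l$ of $\PP(E)$ are disjoint. Over it there is a unique trivialization of the $\PP^1$-bundle taking these sections to $0,\infty,1$. In this trivialization $\rho\sigma_j$ is the required morphism.
\end{proof}

\begin{definition}
Let $D$ be a tail whose marked points are indexed by $S$, and fix $i\in S$. Let $z$ be a coordinate on $D$ with its zero at $p_i$ and its pole at the node. Writing $S-i$ for $S\setminus\{i\}$, we define the \emph{shape} of $D$ to be
\[
\sh(D)=[z(p_j)]_{j\in S-i}\in\PP^{|S|-2}.
\]
\end{definition}

The numbers $z(p_j)$ are not all zero, because $D$ has at least three special points. Since $z$ is unique up to a scalar, the shape is well defined, and it determines $D$ with its node and marked points up to isomorphism.

\begin{corollary}\label{cor-shape}
Suppose $x\in H_r$ has a tail $D$ whose marked points are indexed by $S$. Let $i\in S$, and let $a,b\notin S$ be distinct. Then the functions $\chi_{ia}(j,b)$, $j\in S-i$, are regular and vanish at $x$. The rational map
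\[
[\chi_{ia}(j,b)]_{j\in S-i}:H_r\dashrightarrow\PP^{|S|-2}
\]
is regular at $x$, and its value there is $\sh(D)$.
\end{corollary}

\begin{proof}
Choose $l\in S$ with $p_l\ne p_i$. The point $\rho_i(p_a)=\rho_i(p_b)$ is the node of $D$, so $x\in\Omega_{ial}$. By Lemma \ref{lem-cross}, the functions $\chi_{ia}(j,l)$, $j\in S-i$, are regular at $x$, and their values are homogeneous coordinates of $\sh(D)$. By the same lemma $\chi_{ia}(b,l)$ takes the value $\infty$ at $x$, so its reciprocal $\chi_{ia}(l,b)$ is regular and vanishes there. Both assertions now follow from $\chi_{ia}(j,b)=\chi_{ia}(j,l)\chi_{ia}(l,b)$, in which the last factor does not depend on $j$.
\end{proof}

\section{The sequence of blow-ups}\label{sec4}

In this section we prove Theorem \ref{thm-main}. We begin with the arrows between Hassett's spaces, for which the parity of $n$ plays no role.

\begin{proposition}\label{prop-reduction}
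Let $2\le r<\frac n2$. For $S\subset\{1,\dots,n\}$ with $|S|=r$, let $\Delta_S\subset H_r$ be the locus where the points $p_j$, $j\in S$, coincide.
\begin{enumerate}
\item The $\Delta_S$ are transversal smooth subvarieties of codimension $r-1$.
\item The reduction morphism $\varphi:H_{r-1}\to H_r$ is the blow-up along their reduced union.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The locus $\Delta_S$ is the image of $\Mb_{0,(1,1/r,\dots,1/r)}$, with $n-r+1$ weights, under the morphism which repeats the first section $r$ times. So it is nonempty, closed and irreducible.

Fix $y=(C,p_1,\dots,p_n)\in H_r$, and let $S_1,\dots,S_t$ be the sets with $y\in\Delta_{S_\nu}$. They are pairwise disjoint by (S1). For each $\nu$ choose $i_\nu\in S_\nu$. Since $C_{i_\nu}$ has at least three special points, there are indices $a_\nu,b_\nu$ with $y\in\Omega_{i_\nu a_\nu b_\nu}$, and they necessarily lie outside $S_\nu$. Put
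\[
f_j=\chi_{i_\nu a_\nu}(j,b_\nu)\quad(j\in S_\nu-i_\nu),\qquad f^\nu=(f_j)_{j\in S_\nu-i_\nu}.
\]
By Lemma \ref{lem-cross} and \eqref{eq-collide}, near $y$ the function $f_j$ is regular and vanishes exactly where $p_j=p_{i_\nu}$. Hence $\Delta_{S_\nu}$ is the zero set of $f^\nu$ near $y$.

It remains to see that all the differentials $df_j$ are linearly independent at $y$. Fix $\nu$ and $j\in S_\nu-i_\nu$. Move $p_j$ in a small neighborhood $B\subset C$ of its position, keeping $C$ and the other marked points fixed. This preserves stability, so it gives a morphism $B\to H_r$ through $y$. By Lemma \ref{lem-cross}, $f_j$ pulls back to a coordinate on $B$. Every other $f_{j'}$ pulls back to zero, because the two points whose collision it detects have not moved. This proves the independence. Thus the $f_j$ are part of a system of local parameters at $y$, and $f^\nu$ generates the ideal of the reduced subvariety $\Delta_{S_\nu}$.

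(2) We first describe the fiber over $y$. On a curve $x\in H_{r-1}$, the divisor $\omega(\frac1r\sum p_j)$ has degree zero on the tails with exactly $r$ marked points, and positive degree on the other components. Collapsing such a tail replaces a node by marked points of total weight $1$, which leaves the other degrees unchanged. So $\varphi$ collapses exactly these tails. Since no $r$ marked points coincide on $x$, every $r$-fold point of $\varphi(x)$ comes from a collapsed tail. Hence any $x\in\varphi^{-1}(y)$ is obtained from $C$ by attaching, for each $\nu$, a tail $D_\nu$ at $p_{i_\nu}$ which carries the points indexed by $S_\nu$. In particular $x$ is determined by $y$ and the shapes $\sh(D_\nu)$.

Let $\widetilde H$ be the blow-up of $H_r$ along $\bigcup\Delta_S$, and let $\psi:H_{r-1}\dashrightarrow\widetilde H$ be the birational map lifting $\varphi$. By Lemma \ref{lem-blowup}, $\widetilde H$ is smooth, and over a neighborhood of $y$ we have
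\[
\psi=(\varphi,[f^1],\dots,[f^t]).
\]
By Corollary \ref{cor-shape}, applied on $H_{r-1}$, this map is regular at every $x\in\varphi^{-1}(y)$, and
\[
\psi(x)=(y,\sh(D_1),\dots,\sh(D_t)).
\]
As $y$ was arbitrary, $\psi$ is an injective morphism. By Zariski's main theorem it is an isomorphism.
\end{proof}

For $r=2$ the center is a divisor in a smooth variety, so $H_1\cong H_2$. This is the equality at the left end of \eqref{eq-main}. Taking $r=m-k+1$ proves Theorem \ref{thm-main}(1) for $2\le k\le m-2$. We turn to the right end.

\begin{lemma}\label{lem-stable}
Let $r$ be the largest integer less than $\frac n2$, and let $H^\circ\subset H_r$ be the open set of smooth curves. The identity of $M_{0,n}$ extends to an isomorphism $Q^s\cong H^\circ$.
\end{lemma}

\begin{proof}
A configuration on $\PP^1$ satisfies (S1) if and only if it lies in $X^s$. So the family $X^s\times\PP^1$, with its tautological sections, defines a surjective morphism $X^s\to H^\circ$ whose fibers are the $G$-orbits. It descends to a bijective birational morphism $Q^s\to H^\circ$, and Zariski's main theorem applies.
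\end{proof}

Suppose first that $n=2m+1$ is odd. Then $Q^s=Q$. A singular curve in $H_m$ would have two tails, and so at least $2m+2$ marked points. Hence $H_m=H^\circ\cong Q$. Proposition \ref{prop-reduction} with $r=m$ now completes the proof of Theorem \ref{thm-main} for odd $n$.

From now on let $n=2m$ be even, so that $m\ge3$. We proceed in three steps.

\bigskip
\noindent\underline{Step 1:} The variety $Q$ has exactly $\frac12\binom nm$ singular points, and its blow-up $\widetilde Q$ at these points is smooth.

\medskip
Let $S\sqcup T=\{1,\dots,n\}$ with $|S|=|T|=m$, and fix $i\in S$ and $a\in T$. Below, $j$ and $l$ range over $S-i$, while $b$ and $c$ range over $T-a$. Consider
\[
W=\{p\in X\ :\ p_s\ne p_t\text{ for all }s\in S,\ t\in T\}.
\]
This is the nonvanishing locus of the invariant section $\prod_{s\in S,\,t\in T}\det(p_s,p_t)$ of $L^m$. The group $G$ acts transitively on pairs of distinct points of $\PP^1$, and the stabilizer of $(0,\infty)$ is the diagonal torus $\CC^*$. Therefore $W=G\times_{\CC^*}V$, where $V\subset W$ is defined by $p_i=0$, $p_a=\infty$. In the coordinates $u_j=p_j$ and $v_b=1/p_b$,
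\[
V=\{(u,v)\in\CC^{m-1}\times\CC^{m-1}\ :\ h\ne0\},\qquad h=\prod_{j,b}(1-u_jv_b).
\]
The torus acts with weight $2$ on $u$ and weight $-2$ on $v$. Hence
\[
U:=\pi(W)=\Spec\CC[V]^{\CC^*}=\Spec\CC[w_{jb}][h^{-1}],\qquad w_{jb}=u_jv_b .
\]
Thus $U$ is an open neighborhood of the vertex $o_{S,T}$ in the cone of $(m-1)\times(m-1)$ matrices $w=u\otimes v$ of rank at most one. Since $m-1\ge2$, this cone is not a linear space, so it is singular at its vertex.

The fiber $\pi^{-1}(o_{S,T})$ is $G\times_{\CC^*}(\{u=0\}\cup\{v=0\})$, which is the set of strictly semistable points of $W$. Conversely, a strictly semistable configuration has a point of multiplicity exactly $m$, so it lies in $W$ for exactly one unordered partition $\{S,T\}$. Hence $Q-Q^s$ consists of the $\frac12\binom nm$ distinct points $o_{S,T}$. They form the singular locus, because $Q^s$ is smooth by Lemma \ref{lem-stable}.

The ideal of $o_{S,T}$ is generated by the $w_{jb}$. So the part of $\widetilde Q$ over $U$ is
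\[
\widetilde U=\{(w,[u'],[v'])\in U\times\PP^{m-2}\times\PP^{m-2}\ :\ w\in\CC\cdot u'\otimes v'\}.
\]
It is open in the total space of $\cO(-1,-1)$, and hence smooth.

\bigskip
\noindent\underline{Step 2:} The identity of $M_{0,n}$ extends to an isomorphism $H_{m-1}\cong\widetilde Q$.

\medskip
Let $\psi:H_{m-1}\dashrightarrow\widetilde Q$ be this birational map. By Lemma \ref{lem-stable}, it maps $H^\circ$ isomorphically onto $Q^s\subset\widetilde Q$. Let $x\in H_{m-1}$ be a singular curve. By (S2) it has exactly two tails, each with $m$ marked points. So it is a chain, and by (S3) it has no other components. Write $x=D_S\cup D_T$, where $S$ and $T$ index the marked points on the two tails, and use the notation of Step 1.

On $M_{0,n}$ we have $w_{jb}=p_j/p_b=\chi_{ia}(j,b)=\chi_{ai}(b,j)$ by \eqref{eq-cocycle}. There $[u']$ is the class of any column of $w$, and $[v']$ is the class of any row. Hence, for any fixed $l$ and $c$,
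\[
\psi=\Big(\big(\chi_{ia}(j,b)\big)_{j,b},\ \ [\chi_{ia}(j,c)]_{j},\ \ [\chi_{ai}(b,l)]_{b}\Big)
\]
as a rational map to $\widetilde U$. Corollary \ref{cor-shape}, applied to each of the two tails, shows that $\psi$ is regular at $x$ and that
\[
\psi(x)=(o_{S,T},\ \sh(D_S),\ \sh(D_T)).
\]
This point lies outside $Q^s$ and determines $x$. So $\psi$ is an injective morphism, and it is an isomorphism by Step 1 and Zariski's main theorem. We define $\varphi_1$ to be the composite $H_{m-1}\cong\widetilde Q\to Q$.

\bigskip
\noindent\underline{Step 3:} The blow-up $\widetilde Q\to Q$ is Kirwan's partial desingularization.

\medskip
A semistable configuration with infinite stabilizer consists of two points of multiplicity $m$, and its stabilizer is conjugate to $\CC^*$. These configurations form the first center $Y$ of \S\ref{sec2.2}. Thus $\pi(Y)$ is the set of points $o_{S,T}$, and nothing changes over $Q^s$. In the notation of Step 1, $Y\cap W=G\times_{\CC^*}\{0\}$. The semistable part of the blow-up over $W$ is therefore $G\times_{\CC^*}V'$, where
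\[
V'=\{((u,v),[u':v'])\in\bl_0V\ :\ u'\ne0,\ v'\ne0\}
\]
is the complement of the proper transforms of $\{u=0\}$ and $\{v=0\}$.

Consider the invariant morphism $V'\to\widetilde U$ given by $(u\otimes v,[u'],[v'])$. The affine chart $u'_lv'_c\ne0$ of $\widetilde U$ and its preimage in $V'$, which is also affine, have coordinate rings
\[
\CC\Big[\frac{u_j}{u_l},\frac{v_b}{v_c},w_{lc}\Big][h^{-1}]\ \subset\ \CC\Big[\frac{u_j}{u_l},\frac{v_b}{v_c},u_l,\tau^{\pm1}\Big][h^{-1}],\qquad\tau=\frac{v_c}{u_l}.
\]
The ratios $u_j/u_l$, $v_b/v_c$ and the function $h$ are invariant, while $u_l$ and $\tau$ have weights $2$ and $-4$. Since $\tau$ is invertible, all stabilizers are finite, and Kirwan's process stops. Since $w_{lc}=u_l^2\tau$, the left ring is the ring of invariants of the right one. Hence the quotient of $G\times_{\CC^*}V'$ by $G$ is $\widetilde U$. These identifications are the identity on $M_{0,n}$, so they glue, and the partial desingularization is $\widetilde Q$. This completes the proof of Theorem \ref{thm-main}. \qed

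\begin{remark}\label{rem-compare}
We compare the argument with the earlier ones.

Kiem and Moon start from the tower of \cite{MM} joining the Fulton--MacPherson space $\PP^1[n]$ to $(\PP^1)^n$. The transversality of its centers comes from Li's theory of wonderful compactifications \cite{Li}. They follow stability through the tower, and they use Luna's slice theorem to show that the blow-ups descend to blow-ups along reduced centers. For even $n$ this requires a partial desingularization at every level. Finally they compute Picard numbers on both sides, using descent of line bundles and the known Picard number of $\Mb_{0,n}$. None of these steps occurs above. Their route does also present each $\Mb_{0,n\cdot\epsilon_k}$ as a quotient of a space in that tower \cite[Theorem 4.1]{KM}. This presentation is not part of Theorem \ref{thm-main}, and we neither use nor reprove it.

Ghosh and Klingner \cite{GK} treat reduction morphisms in any genus, provided the index sets of the contracted divisors form a pairwise intersecting antichain. They apply a characterization of smooth blow-ups which goes back to Moishezon, and which they prove using bend-and-break and the Kobayashi--Ochiai theorem. It requires a smooth center in a smooth target. In \eqref{eq-main} the components of a center can meet, and $Q$ is singular for even $n$, so further arguments would be needed to obtain Theorem \ref{thm-main} in that way. In our proof Corollary \ref{cor-shape} takes the place of such a characterization, and it covers both situations.
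\end{remark}

\begin{thebibliography}{99}

\bibitem{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, arXiv:1203.6643.

\bibitem{BH} M. Blume and L. Hille, \emph{Quivers and moduli spaces of pointed curves of genus zero}, Algebr. Comb. \textbf{4} (2021), 89--124.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Exceptional collections on certain Hassett spaces}, arXiv:2005.00751.

\bibitem{GHP} L. Gerritzen, F. Herrlich and M. van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988), 131--163.

\bibitem{GK} S. Ghosh and T. Klingner, \emph{Characterizing contractions and weighted blowdowns}, arXiv:2609.04023.

\bibitem{Hassett} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem{HMSV} B. Howard, J. Millson, A. Snowden and R. Vakil, \emph{The moduli space of $n$ points on the line is cut out by simple quadrics when $n$ is not six}, arXiv:math/0607372.

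\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem{Kapranov} M. Kapranov, \emph{Chow quotients of Grassmannians. I}, I. M. Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem{Kiem} Y.-H. Kiem, \emph{Hodge--Deligne polynomials and $S_n$-representations on the cohomology of $\overline{\mathcal M}_{2,n}$}, arXiv:2610.33971.

\bibitem{KM} Y.-H. Kiem and H.-B. Moon, \emph{Moduli spaces of weighted pointed stable rational curves via GIT}, Osaka J. Math. \textbf{48} (2011), 1115--1140; arXiv:1002.2461.

\bibitem{Kirwan} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. (2) \textbf{122} (1985), 41--85.

\bibitem{Knudsen} F. Knudsen, \emph{The projectivity of the moduli space of stable curves. II}, Math. Scand. \textbf{52} (1983), 161--199.

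\bibitem{Li} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem{Mumford} D. Mumford, \emph{The red book of varieties and schemes}, Lecture Notes in Math. \textbf{1358}, Springer, 1988.

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{MM} A. Musta\c t\u a and M. A. Musta\c t\u a, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. \textbf{167} (2007), 47--90.

\bibitem{Reichstein} Z. Reichstein, \emph{Stability and equivariant maps}, Invent. Math. \textbf{96} (1989), 349--383.

\end{thebibliography}

\end{document}
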